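\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{RefTheorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\Gr}{\widetilde{G}_2(\R^5)}
\newcommand{\X}{\tilde{x}}

\begin{document}

\title[The symplectic Petrie problem in dimension six]
{A short proof of Tolman's theorem on the symplectic Petrie problem in dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tolman classified the cohomology rings, Chern classes and fixed point data of
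Hamiltonian circle actions on compact six dimensional symplectic manifolds with
$b_2=1$. We give a short proof of the whole classification, which treats isolated
fixed points and fixed surfaces together. We compute the second equivariant Chern
class on two invariant spheres, one at each end of the moment map, and compare the
answers. This gives the identity $k(kd+2)=24$, where $x$ is the positive generator
of $H^2(M;\Z)$, $c_1(M)=kx$ and $d=\int_M x^3$. Its four solutions are the four
cohomology rings, and the same computation determines the weights.
\end{abstract}

\maketitle

\section{Introduction}

Petrie conjectured that a manifold which is homotopy equivalent to $\CP^n$ and
carries a non-trivial circle action has the Pontrjagin classes of $\CP^n$
\cite{Pe}. Tolman posed a symplectic version of this problem \cite{T}. She assumed
only that the even Betti numbers are those of $\CP^n$, but required the action to
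be Hamiltonian, and asked which cohomology rings and Chern classes can occur. In
dimension six she found the complete answer. The purpose of this paper is to give a
simpler proof of her three theorems, which we now state. All actions are assumed to
be non-trivial.

\begin{Theorem}[Tolman]\label{thm:1}
Let $(M,\omega)$ be a compact symplectic $6$-manifold with $H^2(M;\R)=\R$ which
carries a Hamiltonian circle action. Then $M$ is simply connected,
$$H^*(M;\Z)=\Z[x,y]/(x^2-dy,\ y^2),\quad\text{and}\quad
c(M)=1+kx+\tfrac{24}{k}\,y+4xy,$$
where $\deg x=2$, $\deg y=4$, and $(k,d)$ is one of $(4,1)$, $(3,2)$, $(2,5)$ and
$(1,22)$.
\end{Theorem}

The first two pairs are realized by the following {\bf standard actions}. In both
examples we use the Fubini--Study form, scaled to represent a generator of the
second integral cohomology.

\begin{Example}\label{ex:a}
Let $a_0\le a_1\le a_2\le a_3$ be real numbers, not all equal, whose differences
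are integers. Let the circle act on $\CP^3$ with weight $a_j-a_0$ on the $j$'th
coordinate. (This is the action of a circle in $\SU(4)$, after a finite subgroup
which acts trivially has been divided out.) At the $i$'th coordinate point the
moment map can be taken to be $a_i$, and the weights are $a_j-a_i$ for $j\ne i$.
Here $(k,d)=(4,1)$.
\end{Example}

\begin{Example}\label{ex:b}
Identify the Grassmannian $\Gr$ of oriented planes with the quadric
$\{z_0z_3+z_1z_2+z_4^2=0\}\subset\CP^4$. Given integers $0\le a_2\le a_3\neq 0$,
put $a_0=-a_3$ and $a_1=-a_2$. The circle in $\SO(5)$ with rotation speeds $a_2$
and $a_3$ acts on the coordinates with weights $a_0,a_1,a_2,a_3,0$. At the $i$'th
coordinate point, $0\le i\le 3$, the moment map is $a_i$, and the weights are
$-a_i$ and $a_j-a_i$ for $j\in\{0,1,2,3\}\smallsetminus\{i,3-i\}$. Here
$(k,d)=(3,2)$.
\end{Example}

An {\bf isotropy sphere} is a two dimensional component of $M^{\Z_m}$, for some
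$m>1$, on which the circle acts non-trivially. The central result of \cite{T} is
the following description of the fixed point data.

\begin{Theorem}[Tolman]\label{thm:2}
In the situation of Theorem~\ref{thm:1}, suppose that the action is faithful.
According as $k=4$, $3$, $2$ or $1$, statement {\rm (A)}, {\rm (B)}, {\rm (C)} or
{\rm (D)} holds.
\begin{itemize}
\item[(A)] For some standard action on $\widehat M=\CP^3$, there is an orientation
preserving diffeomorphism $f\colon M^{S^1}\to\widehat M^{S^1}$ such that
$TM|_{M^{S^1}}$ and $f^*\bigl(T\widehat M|_{\widehat M^{S^1}}\bigr)$ are isomorphic
as equivariant complex vector bundles.
\item[(B)] The same is true with $\widehat M=\Gr$.
\item[(C)] There are exactly four fixed points, with weights
$$\{1,2,3\},\quad\{-1,1,4\},\quad\{-4,-1,1\},\quad\{-3,-2,-1\}.$$
\item[(D)] There are exactly four fixed points, with weights
$$\{1,2,3\},\quad\{-1,1,5\},\quad\{-5,-1,1\},\quad\{-3,-2,-1\}.$$
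\end{itemize}
Two isotropy spheres which meet in two points exist in cases {\rm (C)} and
{\rm (D)}, and only in those cases.
\end{Theorem}

The four statements exclude one another, since by localization the fixed point
data determine $\int_Mc_1(M)^3=k^3d$. McDuff showed that (C) and (D) occur, on the
Fano threefolds $V_5$ and $V_{22}$ \cite{Mc}.

For the last theorem, scale $\omega$ so that it represents a generator of
$H^2(M;\Z)$, and let $\X=[\omega-\Phi t]$ be its equivariant extension, where
$\Phi$ is the moment map and $H^*_{S^1}(\mathrm{point};\Z)=\Z[t]$. Let
$a_0\le\dots\le a_3$ be the values of $\Phi$ on the fixed components, a component
of dimension $2n$ being counted $n+1$ times.

\begin{Theorem}[Tolman]\label{thm:3}
In the situation of Theorem~\ref{thm:2}, the classes
$$1,\quad \tau_1=-(\X+a_0t),\quad \tau_2=\tfrac1d(\X+a_0t)(\X+a_1t),\quad
\tau_3=-(\X+a_2t)\,\tau_2$$
are a basis of $H^*_{S^1}(M;\Z)$ over $\Z[t]$. In cases {\rm (A)} and {\rm (B)},
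$f$ can be chosen so that $f^*$ identifies the restrictions to the fixed sets of
$H^*_{S^1}(\widehat M;\Z)$ and $H^*_{S^1}(M;\Z)$, and also those of the total
equivariant Chern classes. In cases {\rm (C)} and {\rm (D)}, put $l=4$ and $l=5$
respectively. Then the values of $\tau_1,\tau_2,\tau_3$ at the four fixed points
are\footnote{In the arXiv version of \cite[Theorem 3(D)]{T}, the value
$\frac{6+l}{6-l}t=11t$ is misprinted as $6t$. The general formula is given
correctly in \cite[\S3]{T}.}
$$\bigl(0,1,\tfrac{6+l}{6-l},\tfrac{12}{6-l}\bigr)t,\qquad (0,0,l,6)\,t^2,\qquad
(0,0,0,6)\,t^3,$$
and the total equivariant Chern class at each point is $\prod(1+wt)$, taken over
the weights $w$ listed above.
\end{Theorem}

\subsection*{Earlier proofs}
Tolman proves Theorem~\ref{thm:2} first. She treats four configurations of
non-isolated fixed points one at a time, and for isolated fixed points she studies
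a multigraph by means of congruences between the weights, in twelve further cases.
Isolated fixed points have also been treated by Ahara \cite{Ah} and Jang \cite{Ja}
in the almost complex setting, and by Godinho and Sabatini \cite{GS} with a
computer algorithm based on the Chern number $\int_Mc_1c_2=24$. The simplest
previous argument that we know is Li's \cite{L1}. It too is confined to isolated
fixed points. It separates three types of graph, and then analyzes the position of
the largest and the smallest weight. In \cite{L2}, following \cite{Sa}, Li obtains
$d$ directly from index theory when $k\ge3$, and notes that this method does not
determine $d$ when $k\le2$.

We determine $k$ and $d$ before the weights. Morse theory provides an invariant
sphere of area one at the bottom of $M$, and another at the top. On each of them
the total equivariant Chern class has an explicit factorization, and the formula is
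the same whether the sphere is fixed or rotated (Proposition~\ref{prop:line}).
Since $c_2^{S^1}(M)$ is a quadratic polynomial in $\X$ and $t$, comparing the two
spheres gives
$$k(kd+2)=24.$$
This factorization and comparison are the new part of the proof. They replace the
multigraphs, the congruences between weights, and the separate classification of
actions with fixed surfaces. What is left is one equation in two positive integers,
for $k=2$ and for $k=1$.

The preliminary steps are adapted from earlier work, and we prove all of them
here. The ordering of the fixed components, the argument that extremal surfaces are
spheres, and the form of the basis in Theorem~\ref{thm:3} come from \cite{T}.
Working with the moment values of a primitive symplectic class, and writing weights
as quotients of their differences, follows \cite{Ha,L1}. For isolated fixed points,
Lemma~\ref{le:pair} is due to Hattori \cite{Ha}, and Lemma~\ref{le:weight} is a
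case of an argument of Kosniowski \cite{Ko} and of Jang and Tolman \cite{JT}.
Unlike \cite{T}, but like \cite{GS} and (through \cite{JT}) \cite{L1}, we rely on
the rigidity of the Todd genus.

The paper is organized as follows. In \S\ref{s:background} we collect the standard
tools. In \S\ref{s:fixed} we describe the fixed set and construct the two spheres,
and in \S\ref{s:four} we dispose of four dimensional fixed components. The main
computation is in \S\ref{s:lines}. We deduce Theorem~\ref{thm:2} in
\S\ref{s:large} and \S\ref{s:small}, and Theorems~\ref{thm:1} and \ref{thm:3} in
\S\ref{s:cohomology}.

\section{Background}\label{s:background}

Consider a circle action on a compact connected symplectic manifold $(M,\omega)$
with moment map $\Phi$. Thus $d\Phi=-\iota_\xi\omega$, where the generating vector
field $\xi$ has a flow of period one. Fix an invariant compatible almost complex
structure. The {\bf weights} at a fixed component $F$ are those of the
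representation on $T_pM$ for $p\in F$, including zeros.

We use the following standard facts \cite{AB,Ki}. The function $\Phi$ is a
Morse--Bott function, perfect over $\R$, with critical set $M^{S^1}$. The index of
$F$ is $2\lambda_F$, where $\lambda_F$ is the number of negative weights, and only
the minimum has index zero. The same holds on each component of $M^{\Z_m}$; the
weights of such a component are those weights of $M$ which are divisible by $m$.
The $\R[t]$-module $H^*_{S^1}(M;\R)$ is free, and its quotient by $t$ is
$H^*(M;\R)$. The class $\X=[\omega-\Phi t]$ restricts to $[\omega|_F]-\Phi(F)t$ on
$F$.

A path in $M^{\Z_m}$ from a fixed point $p$ to a fixed point $p'$ sweeps out, under
$S^1/\Z_m$, a sphere of area $(\Phi(p')-\Phi(p))/m$. Hence, if $[\omega]$ is
integral and $m\ge1$, then
\begin{equation}\label{divide}
m \mid \Phi(p')-\Phi(p)\quad\text{whenever $p$ and $p'$ lie in one component of }
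M^{\Z_m}.
\end{equation}

We need two fixed point formulas. In both, $N$ is a compact almost complex manifold
with a circle action preserving the structure, the sum runs over the fixed
components $F$, and $\nu_F$ is the normal bundle of $F$.

\begin{RefTheorem}[\cite{AB,BV}]\label{ABBV}
For every $\eta\in H^*_{S^1}(N;\R)$,
$$\int_N\eta=\sum_F\int_F\frac{\eta|_F}{e_{S^1}(\nu_F)}.$$
In particular, the sum vanishes if $\deg\eta<\dim N$.
\end{RefTheorem}

\begin{RefTheorem}[\cite{AS,Ko,HBJ}]\label{Todd}
Let $\zeta_j$ be the Chern roots of the weight subbundles of $\nu_F$, and let $w_j$
be the corresponding weights. As rational functions of $q$,
$$\int_N\td(N)=\sum_F\int_F\td(F)\prod_j\frac1{1-q^{w_j}e^{-\zeta_j}}.$$
\end{RefTheorem}

(The right side is the equivariant index of the Dolbeault--Dirac operator. It is
therefore a Laurent polynomial, and it is constant because it is bounded at $0$ and
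$\infty$.) We will expand this formula at $q=0$. A positive weight gives a factor
$1+q^{w_j}e^{-\zeta_j}+\cdots$, and a negative weight gives a factor
$-q^{|w_j|}e^{\zeta_j}-\cdots$. In the Hamiltonian case, the constant term shows
that $M$ has the same Todd genus as its minimum. Consequently,
\begin{equation}\label{24}
\int_Mc_1(M)c_2(M)=24\quad\text{if $\dim M=6$ and the minimum is a point or a sphere.}
\end{equation}

\begin{Lemma}\label{le:pair}
Let $N$ be as above. For $m\ne0$, let $n(m)$ be the number of times that $m$ occurs
as a weight, each fixed component $F$ being counted $\chi(F)$ times. Then
$n(m)=n(-m)$.
\end{Lemma}

\begin{proof}
Fix $m\ge1$, and let $Z$ be a component of $N^{\Z_m}$ which is not fixed, of
dimension $2j$. Apply Theorem~\ref{ABBV} to $c^{S^1}_{j-1}(Z)$. A fixed component
$F\subset Z$ contributes $\chi(F)\sum 1/(wt)$, summed over the non-zero weights $w$
of $Z$ at $F$, and the total is zero. Adding over all $Z$ gives
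$$\sum_{i\ge1}\frac{n(im)-n(-im)}{im}=0.$$
So there can be no largest $m$ with $n(m)\neq n(-m)$.
\end{proof}

\section{The fixed set}\label{s:fixed}

From now on $M$ is as in Theorem~\ref{thm:1}; faithfulness is used only where we
say so. We may reverse the action, replacing $\Phi$ by $-\Phi$ and $t$ by $-t$,
without affecting the statements to be proved.

Since $\omega$ is symplectic, $M$ is connected and $b_0=b_2=b_4=b_6=1$. A fixed
component $F$ is symplectic, so it contributes to $b_{2i}$ whenever
$\lambda_F\le i\le\lambda_F+\frac12\dim F$. By perfection, for each
$i\in\{0,1,2,3\}$ exactly one component $F_i$ satisfies these inequalities. Thus
each $F$ occurs $\frac12\dim F+1$ times in the list $F_0,F_1,F_2,F_3$, which begins
with the minimum and ends with the maximum. Let $\Gamma_i$ and $\Lambda_i$ be the
sum and the product of the weights at $F_i$, and put
$$a_i=\Phi(F_i),\qquad u=a_1-a_0,\qquad v=a_3-a_2,\qquad d=\int_M\omega^3>0.$$

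The product of the classes $\X+a_jt$, over all $j$ with $F_j=F$, restricts on $F$
to $[\omega|_F]^{\frac12\dim F+1}=0$. So if $F_i$ is a point, Theorem~\ref{ABBV}
applied to $\prod_{j\ne i}(\X+a_jt)$ gives
\begin{equation}\label{product}
d\,\Lambda_i=\prod_{j\ne i}(a_j-a_i).
\end{equation}
If $F_i$ is not a point, this holds because both sides vanish. When all four
components are distinct we have $\Lambda_1<0$, so \eqref{product} gives $a_1<a_2$.
Hence in every case $a_0\le a_1\le a_2\le a_3$, and $a_i=a_j$ only if $F_i=F_j$.

\begin{Lemma}\label{le:sphere}
Assume that $\dim F_0\le2$. Then $M$ is simply connected and $H_2(M;\Z)\simeq\Z$.
Scale $\omega$ so that $[\omega]$ generates $H^2(M;\Z)$. There is an equivariant
map $\sigma\colon S^2\to M$ of area one, where the circle rotates $S^2$ with speed
$u$, with the following properties.
\begin{enumerate}
\item If $u=0$, then $F_0=F_1$ is a sphere and $\sigma$ is its inclusion.
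\item If $u>0$, then $F_0$ is a point and $\sigma$ sends the poles to $F_0$ and
$F_1$. The negative normal bundle of $F_1$ is a line bundle with weight $-u$ and
first Chern class $[\omega|_{F_1}]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
All components other than $F_0$ and $F_1$ have index at least four. So, up to
homotopy, $M$ is obtained from $M'=\{\Phi\le a_1+\epsilon\}$ by attaching cells of
dimension at least four, and $M$ and $M'$ have the same $\pi_1$, $H_1$ and $H_2$.

If $u=0$, then $M'$ retracts to the surface $F_0$. A product of two classes in
$H^1(M;\R)$ is a multiple of $[\omega]$ with square zero, so it vanishes. Therefore
the cup product on $H^1(F_0;\R)$ vanishes, and $F_0$ is a sphere.

If $u>0$, then $F_0$ is a point and $F_1$ has index two. Let $L$ be the negative
normal bundle of $F_1$, and let $-m$ be its weight. Then $M'$ is homotopy
equivalent to the Thom space of $L$, which is simply connected and whose $H_2$ is
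generated by a compactified fiber. In $M$, this fiber is the closure of the
descending disc of a point of $F_1$. The disc is the orbit of one gradient
trajectory in $M^{\Z_m}$, so it has area $u/m$ for its complex orientation. After
scaling, this area is one. Hence $m=u$, and $[\omega]$ restricts to the Thom class,
whose restriction to $F_1$ is $c_1(L)$.
\end{proof}

We call $\sigma$ the {\bf bottom line}. At most one of $F_0$ and $F_3$ is four
dimensional, so the lemma applies to the action or to its reverse, and we scale
$\omega$ in this way from now on. Then $d$ is a positive integer, and
$c_1(M)=k[\omega]$ for an integer $k$. The class $c_1^{S^1}(M)-k\X$ is a multiple
of $t$, so
\begin{equation}\label{sums}
\Gamma_i-\Gamma_j=k(a_j-a_i).
\end{equation}
Since $\Gamma_0>0>\Gamma_3$, we have $k>0$.

By Lemma~\ref{le:sphere}, a fixed surface which is the minimum or the maximum is a
sphere of area one. The next lemma covers the only other position.

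\begin{Lemma}\label{le:middle}
Suppose that $\Sigma=F_1=F_2$ is a surface. Then $k\ge3$, and $\Sigma$ is a sphere
of area $\delta=2/(k-2)$. Its normal bundle is a sum of two line bundles of degree
$\delta$, with weights $-u$ and $v$.
\end{Lemma}

\begin{proof}
Let $\delta>0$ be the area of $\Sigma$. Lemma~\ref{le:sphere}, applied to the
action and to its reverse, gives the description of the normal bundle. Evaluating
$c_1(M)$ on $\Sigma$, we get $\chi(\Sigma)=(k-2)\delta$. So it is enough to show
that $k>2$.

The component of $M^{\Z_u}$ through $\Sigma$ has dimension at least four and
contains $F_0$. Thus two of the three positive weights at $F_0$ are multiples of
$u$, and $\Gamma_0>2u$. Likewise $-\Gamma_3>2v$. By \eqref{sums},
$k(u+v)=\Gamma_0-\Gamma_3>2(u+v)$.
\end{proof}

\section{The case that a fixed component is four dimensional}\label{s:four}

This case follows from a stronger theorem of Delzant \cite{De}, but what we need
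has a direct proof.

\begin{Proposition}\label{prop:four}
If the action is faithful and has a four dimensional fixed component $F$, then
$(k,d)=(4,1)$, statement {\rm (A)} holds, and there are no isotropy spheres.
\end{Proposition}

\begin{proof}
After reversing the action if necessary, $F=F_1=F_2=F_3$ and $F_0$ is a point. By
Lemma~\ref{le:sphere}, $\nu_F$ has weight $-u$ and first Chern class
$\gamma=[\omega|_F]$. Faithfulness forces $u=1$. The gradient flow identifies a
small sphere around $F_0$ equivariantly with the unit circle bundle of $\nu_F$, on
which the action is free. So the weights at $F_0$ are $\{1,1,1\}$, there are no
isotropy spheres, $F$ is diffeomorphic to $S^5/S^1=\CP^2$, and $\gamma$ generates
$H^2(F;\Z)$. Now \eqref{product} and \eqref{sums} give $d=1$ and $k=4$. Hence
$c(F)=1+3\gamma+3\gamma^2$.

Choose a diffeomorphism $f\colon F\to\CP^2$ which pulls the hyperplane class back
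to $\gamma$. It preserves orientation because $\int_F\gamma^2>0$. Complex vector
bundles of a given rank over a $4$-manifold are classified by their Chern classes,
so $TF\simeq f^*T\CP^2$ and $\nu_F\simeq f^*\mathcal O(1)$. This is (A) for
Example~\ref{ex:a} with parameters $(0,1,1,1)$.
\end{proof}

\section{The Chern classes along two lines}\label{s:lines}

In this section and the next two, we assume that no fixed component is four
dimensional. Then each fixed component $F$ is a point or a sphere, and it occurs
$\chi(F)$ times among the $F_i$. Translate $\Phi$ so that $\sum a_i=0$, and write
$$(a_0,a_1,a_2,a_3)=(-h-r,\ -h+r,\ h-s,\ h+s),$$
where $h>0$, $r=u/2$ and $s=v/2$. Reversing the action fixes $h$ and $\X$, and
exchanges $r$ and $s$. Lemma~\ref{le:pair} gives $\sum\Gamma_i=0$. Together with
\eqref{sums}, this shows that $\Gamma_i=-ka_i$, that is,
\begin{equation}\label{c1}
c_1^{S^1}(M)=k\X.
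\end{equation}

Our goal is the following result.

\begin{Proposition}\label{prop:24}
We have $k(kd+2)=24$, so $(k,d)$ is $(4,1)$, $(3,2)$, $(2,5)$ or $(1,22)$. If
$k\ne4$, then $r=s$.
\end{Proposition}

The bottom line need not be smooth at $F_0$. The next lemma says that its speed is
nevertheless a weight there.

\begin{Lemma}\label{le:weight}
If $u>0$, then $u$ is a weight at $F_0$.
\end{Lemma}

\begin{proof}
Let $N$ be the component of $M^{\Z_u}$ which contains the bottom line. Its minimum
is the point $F_0$, and all its weights are multiples of $u$. Let $\mathcal F$ be
the set of fixed components $F\subset N$ whose negative normal bundle $L_F$ in $N$
is a line bundle of weight $-u$. Note that $F_1\in\mathcal F$.

If $F_3$ is a sphere and belongs to $\mathcal F$, then the fixed components of $N$
are $F_0$, $F_1$ and $F_3$, and $-u$ is the only negative weight of $N$. By
Lemma~\ref{le:pair}, every positive weight of $N$ equals $u$, and we are done.

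Otherwise, take the coefficient of $q^u$ in Theorem~\ref{Todd} for $N$. It shows
that the multiplicity of $u$ at $F_0$ is
$$\sum_{F\in\mathcal F}\int_F\td(F)\,e^{c_1(L_F)}.$$
A point contributes $1$, and the sphere of Lemma~\ref{le:middle} contributes
$1+\delta$. So the sum is positive.
\end{proof}

Put $z=\sigma^*\X-ht\in H^2_{S^1}(S^2;\R)$. This class has integral one, and its
values at the poles over $F_0$ and $F_1$ are $rt$ and $-rt$. Whether or not $r=0$,
the classes $1$ and $z$ are a basis of $H^*_{S^1}(S^2;\R)$ over $\R[t]$, and
$z^2=r^2t^2$.

\begin{Proposition}\label{prop:line}
On the bottom line, $\sigma^*c^{S^1}(M)=(1+2z)(1+e_1+e_2)$, where
$$e_1=kht+(k-2)z\qquad\text{and}\qquad
e_2=\frac{(4h^2+r^2-s^2)t^2+4htz}{d}.$$
\end{Proposition}

\begin{proof}
By \eqref{c1}, $e_1=\sigma^*c_1^{S^1}(M)-2z$. Also $e_2=\sigma^*\eta$, where
$\eta=\frac1d(\X+a_2t)(\X+a_3t)$.

If $u>0$, it suffices to check the formula at the two poles. At the pole over $F_i$
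($i=0,1$), the class $2z$ equals $(a_{1-i}-a_i)t=\pm ut$. This is one of the
weights at $F_i$, by Lemmas~\ref{le:weight} and \ref{le:sphere}. The sum of the
other two weights is then given by $e_1$. By \eqref{product}, their product is
$(a_2-a_i)(a_3-a_i)/d$, which is the value given by $e_2$.

If $u=0$, then $2z=c_1(TF_0)$, and we must show that $e_2=e_{S^1}(\nu_{F_0})$.
Write $e_2/e_{S^1}(\nu_{F_0})=b+b'z/t$ with $b,b'\in\R$. The class $\eta$ vanishes
on the other fixed components, and $\X+a_0t$ restricts to $z$ on $F_0$. Since
$\int_M\eta=0$ and $\int_M(\X+a_0t)\eta=1$, Theorem~\ref{ABBV} gives $b'=0$ and
$b=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:24}]
The classes $\X^2$, $\X t$ and $t^2$ are a basis of $H^4_{S^1}(M;\R)$, so we can
write
$$c_2^{S^1}(M)=P\X^2+Q\X t+Rt^2 .$$
Substitute $\sigma^*\X=z+ht$, and compare with $\sigma^*c_2^{S^1}(M)=2ze_1+e_2$.
The coefficients of $tz$ and $t^2$ give
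\begin{align}
2hP+Q&=2h\bigl(k+\tfrac2d\bigr),\label{first}\\
P(h^2+r^2)+Qh+R&=2(k-2)r^2+\tfrac1d(4h^2+r^2-s^2).\label{second}
\end{align}
The bottom line of the reversed action gives the same equations, with $Q$ replaced
by $-Q$ and with $r$ and $s$ exchanged. The two versions of \eqref{first} show that
$Q=0$ and $P=k+2/d$. So by \eqref{24},
$$24=\int_Mc_1(M)c_2(M)=kPd=k(kd+2).$$
Since $d\ge1$, this forces $k\le4$, and we obtain the four pairs listed. Finally,
the difference of the two versions of \eqref{second} is $(4-k)(r^2-s^2)=0$.
\end{proof}

\section{The case that $k\ge3$}\label{s:large}

\begin{Proposition}\label{prop:large}
If $k=4$ then {\rm (A)} holds, and if $k=3$ then {\rm (B)} holds. In neither case
do two isotropy spheres meet in two points.
\end{Proposition}

\begin{proof}
First, the numbers $k,d,a_0,\dots,a_3$ determine the fixed set and the equivariant
bundle $TM|_{M^{S^1}}$. Indeed, the coincidences among the $a_i$ show which
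components are spheres. Lemma~\ref{le:middle} describes the bundle over a
non-extremal sphere. Over every other component, Proposition~\ref{prop:line}, for
the action or its reverse, gives the total equivariant Chern class. Over a point
this class determines the weights. Over a sphere it equals
$$\prod_w(1+wt)^{n_w}\cdot\Bigl(1+z\sum_w\frac{\delta_w}{1+wt}\Bigr),$$
where $n_w$ and $\delta_w$ are the rank and degree of the subbundle of weight $w$.
So it determines these ranks and degrees, and hence the bundle.

It is therefore enough to find a standard action with the same numbers. The
differences $a_j-a_i$ are integers by \eqref{divide}. If $k=4$, then $d=1$ and we
use Example~\ref{ex:a}. If $k=3$, then $d=2$ and $r=s$, so $a_0=-a_3$ and
$a_1=-a_2$. Both $3a_3=\Gamma_0$ and $2a_3=a_3-a_0$ are integers. Hence all the
$a_i$ are integers, and we use Example~\ref{ex:b}.

Now suppose that two distinct isotropy spheres meet in two points. They can meet
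only at fixed points, so they have the same poles $F_i$ and $F_j$, where $i<j$. Let
$m$ and $m'$ be their weights at $F_i$. Each of these divides no other weight at
$F_i$, and each divides $a_j-a_i$ by \eqref{divide}. It follows that $a_j-a_i$ is
not itself a weight at $F_i$. By the lists of weights in the two examples, $k=3$
and $j=3-i$. But then $a_j-a_i=-2a_i$ is the sum of two of the three weights at
$F_i$. One of these two is $m$ or $m'$, and so it divides the other. This is a
contradiction.
\end{proof}

\section{The case that $k\le2$}\label{s:small}

\begin{Proposition}\label{prop:small}
Assume that the action is faithful. If $k=2$ then {\rm (C)} holds, and if $k=1$
then {\rm (D)} holds. In both cases, two isotropy spheres meet in two points.
\end{Proposition}

\begin{proof}
By Proposition~\ref{prop:24}, $r=s$, and by Lemma~\ref{le:middle}, $F_1\ne F_2$.
Proposition~\ref{prop:line} shows that the weights at $F_0$ and $F_1$ are
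$\{u,\alpha,\alpha'\}$ and $\{-u,\beta,\beta'\}$, where
$\alpha,\alpha',\beta,\beta'$ are positive integers with
\begin{equation}\label{weights}
\begin{aligned}
\alpha+\alpha'&=kh+(k-2)r,&\qquad \alpha\alpha'&=4h(h+r)/d,\\
\beta+\beta'&=kh-(k-2)r,&\qquad \beta\beta'&=4h(h-r)/d.
\end{aligned}
\end{equation}
Since $r=s$, the reversed action gives the same formulas. So the weights at $F_3$
and $F_2$ are the negatives of those at $F_0$ and $F_1$.

We claim that the component $N$ of $M^{\Z_\alpha}$ through $F_0$ contains $F_3$. If
$r=0$, this is because $F_3$ is the only other fixed component. If $r>0$, then
$\alpha+\alpha'\le\beta+\beta'$ and $\alpha\alpha'>\beta\beta'$, so $\alpha$ is
neither $\beta$ nor $\beta'$. Thus $-\alpha$ is not a weight at $F_2$. Moreover,
$\alpha$ occurs more often at $F_0$ than $-\alpha$ occurs at $F_1$. The claim now
follows from Lemma~\ref{le:pair} for $N$. It holds equally for $\alpha'$.

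By \eqref{divide}, the numbers $m=2(h+r)/\alpha$ and $m'=2(h+r)/\alpha'$ are
therefore positive integers. With $\theta=r/h\ge0$, the first line of
\eqref{weights} becomes
$$m+m'=\tfrac d2\bigl(k+(k-2)\theta\bigr),\qquad mm'=d(1+\theta).$$

If $(k,d)=(2,5)$, then $m+m'=5$ and $mm'\ge5$. So $\{m,m'\}=\{2,3\}$ and
$\theta=1/5$.

If $(k,d)=(1,22)$, then eliminating $\theta$ gives $(m+2)(m'+2)=48$. So $\{m,m'\}$
is $\{1,14\}$, $\{2,10\}$ or $\{4,6\}$. Since $mm'\ge22$, it is $\{4,6\}$, and
$\theta=1/11$.

In both cases $r>0$, so the fixed set consists of four points. We have $h=5u/2$ or
$h=11u/2$ respectively, and therefore
$$\{\alpha,\alpha'\}=\{2u,3u\},\qquad\{\beta,\beta'\}=\{u,(6-k)u\}$$
by \eqref{weights}. Faithfulness gives $u=1$, which proves (C) and (D). The
components of $M^{\Z_2}$ and $M^{\Z_3}$ through $F_0$ are two dimensional and
contain $F_3$, so they are isotropy spheres which meet in two points.
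\end{proof}

Propositions~\ref{prop:four}, \ref{prop:24}, \ref{prop:large} and \ref{prop:small}
together prove Theorem~\ref{thm:2}.

\section{The cohomology}\label{s:cohomology}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Dividing by the kernel of the action, we may assume that it is faithful. The pair
$(k,d)$ is given by Propositions~\ref{prop:four} and \ref{prop:24}. Every fixed
component is a point, a sphere or $\CP^2$. So by Morse--Bott theory, $M$ has the
homotopy type of a complex with one cell in each of the dimensions $0,2,4,6$. Put
$x=[\omega]$. By Poincar\'e duality, $H^4(M;\Z)$ has a generator $y$ with
$\int_Mxy=1$, and then $x^2=dy$. Finally, $c_1(M)=kx$, $c_2(M)=\frac{24}ky$ by
\eqref{24}, and $\int_Mc_3(M)=\chi(M)=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Since $H^*(M;\Z)$ is free and lies in even degrees, the classes $1,x,y,xy$ have
integral equivariant lifts, and any homogeneous lifts form a basis over $\Z[t]$.
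The integral lift of $x$ which vanishes at a point of $F_i$ is $\X+a_it$. So we
need only show that $\tau_2$, which is a real lift of $y$, is integral. This is
clear if $d=1$. Otherwise \S\ref{s:lines} applies. As the bottom line has area one,
$\sigma^*$ takes $t^2$ and $t\tau_1$ to a basis of $H^4_{S^1}(S^2;\Z)$. Hence $y$
has exactly one real lift in the kernel of $\sigma^*$, and this lift is integral.
It equals $\tau_2$, because $\sigma^*\tau_2=(z-rt)(z+rt)/d=0$.

In cases (A) and (B), the manifolds $M$ and $\widehat M$ have the same $d$ and, up
to translation, the same $a_i$. The map $f$ preserves the class of $\omega$ on each
fixed component, by Lemmas~\ref{le:sphere} and \ref{le:middle} or by the choice
made in \S\ref{s:four}. So $f^*$ matches the two bases. It matches the Chern
classes by Theorem~\ref{thm:2}. In cases (C) and (D), \S\ref{s:small} gives
$(a_0,a_1,a_2,a_3)=(-3,-2,2,3)$ and $(-6,-5,5,6)$ respectively, and substituting
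$\X=-a_it$ at $F_i$ gives the stated values.
\end{proof}

\end{document}
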